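# Low-temperature annihilation of localized one-dimensional Frenkel excitons at finite density: dark excitons change the decay exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the annihilation of immobile one-dimensional Frenkel excitons at finite density, without decoupling many-exciton correlations. The accepted long-time law for immobile particles with a dipolar reaction rate is $n\propto t^{-1/6}$. We prove that nearly dark excitons change this exponent. Suppose that a fraction of order $\epsilon^\alpha$ of the excitons has oscillator strength below $\epsilon$, and that each event removes one exciton. The density then lies between two constant multiples of $t^{-\alpha/(1+6\alpha)}$, which is $t^{-1/8}$ for relaxed H-aggregates. The decay remains slower than $t^{-1/6}$ if a small fraction of the events removes both excitons. If all events remove both, as in the model of Ryzhov *et al.*, we prove that the exponent lies between $3/19$ and $16/95$ for optically prepared states, and equals $1/6$ for the local ground states of a J-aggregate. The $t^{1/6}$ law of the two-exciton theory is recovered at short times, with its exact amplitude.

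## I. Introduction

Strongly excited molecular aggregates lose much of their excitation through exciton-exciton annihilation. The process is commonly described by the bi-molecular equation

$$\dot n=-kn^2 , \tag{1}$$

according to which the density $n$ falls as $1/t$. This presumes that motion keeps the excitons well mixed. At low temperature they are trapped by static disorder, and the presumption fails.

Ryzhov, Kozlov, Malyshev, and Knoester [1] treated this regime for two excitons on a disordered chain, building on Ref. [2]. Their simulations showed a fast component, due to excitons that share a localization segment, and a slow one, due to excitons on different segments. The slow component carries most of the weight. For it, a qualitative argument gave a loss of population proportional to $t^{1/6}$. That expression applies only while most excitons are still present. The remaining decay is a many-exciton problem.

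The many-particle problem has been studied for identical immobile particles in $D$ dimensions with a reaction rate proportional to $R^{-s}$. Burlatsky and Chernoutsan [3] found $n\propto t^{-D/s}$, and Park and Deem [4] obtained the same exponent from the renormalization group. For a chain with dipolar coupling this gives $t^{-1/6}$.

Localized excitons are not identical, however, since their transition dipoles fluctuate. Tempelaar, Jansen, and Knoester [5] showed that interference lowers the annihilation rate in H-aggregates. For diffusing particles, Krapivsky, Ben-Naim, and Redner [6] found from rate equations that a distribution of mobilities extending to zero alters the decay exponent. We know of no corresponding result for immobile particles. Here we derive one rigorously.

Section II defines the model and determines the distribution of small oscillator strengths. Section III gives the short-time law and a qualitative account of the long-time decay. Section IV proves upper and lower bounds on the density. Section V collects the conclusions and states what remains open.

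## II. Many-exciton annihilation model

### A. Motivation

We adopt the segment picture of Ref. [1]. The chain is a row of segments of $N\ge2$ molecules, with no hopping between segments. We retain the disorder inside each segment and allow any finite $N$. As in Ref. [1], radiative decay is omitted.

Let $n_0$ be the initial number of excitons per molecule. We work in the dilute limit $n_0N\to0$, in which the excited segments form a Poisson process. The doubly excited segments responsible for the fast component then have vanishing weight. The slow component can be followed until almost all excitons are gone.

### B. Rate of annihilation

The one-exciton Hamiltonian of a segment is

$$H=-U\sum_{n=1}^{N-1}\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big)+\sum_{n=1}^N\Delta_n|n\rangle\langle n| , \tag{2}$$

with $U>0$ for J-aggregates and $U<0$ for H-aggregates. The $\Delta_n$ are independent and uniform on $[-\Delta,\Delta]$, and we assume $0<\Delta<|U|/2$. A normalized eigenstate $\varphi$ has transition dipole $d=\sum_n\varphi_n$. We call $u=d^2/N$ its *strength*. The strengths of the $N$ states add up to one.

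The golden-rule annihilation rate of a two-exciton state with symmetric amplitude $\psi_{mn}$ is [1]

$$w=\frac{w_0}{2}\sum_m\Big(\sum_{n\ne m}\frac{\psi_{mn}}{|m-n|^3}\Big)^2 , \tag{3}$$

where $w_0$ is the rate for a dimer. For excitons $i$ and $j$ on segments at a distance $R\gg N$, the amplitude is a symmetrized product. To leading order in $1/R$,

$$w=\frac{w_0}{2R^6}\,\big(d_i^2+d_j^2\big). \tag{4}$$

The term $d_i^2$ describes the event in which $i$, the *donor*, is de-excited, while $j$, the *acceptor*, is promoted to a high-lying molecular level. Only the donor's dipole enters this term.

We need the distribution of $d$ near zero. The spectrum of $H$ is nondegenerate, and every eigenstate has $\varphi_1\neq0$ and $\varphi_N\ne0$. With the choice $\varphi_1>0$, each $d$ is therefore an analytic function of the $\Delta_n$. We first show that its gradient cannot vanish where $d=0$.

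At such a point, first-order perturbation theory for the state $\varphi$ of energy $E$ gives

$$\frac{\partial d}{\partial\Delta_n}=\varphi_n\chi_n ,\qquad \chi=\sum_{\mu}\frac{d_\mu\,\varphi^{(\mu)}}{E-E_\mu}, \tag{5}$$

where $\mu$ runs over the other eigenstates. Since $d=0$, completeness implies

$$(E-\Delta_n)\chi_n+U(\chi_{n-1}+\chi_{n+1})=1,\qquad \chi_0=\chi_{N+1}=0 . \tag{6}$$

Suppose that $\varphi_n\chi_n=0$ for all $n$. Then $\chi_1=0$, and Eq. (6) at $n=1$ gives $\chi_2=1/U$. Hence $\varphi_2=0$, which is possible only for $N\ge3$. The first two rows of the eigenvalue equation now give $E=\Delta_1$ and $\varphi_3=-\varphi_1\ne0$, so $\chi_3=0$. Equation (6) at $n=2$ then yields $\Delta_1-\Delta_2=U$. This contradicts $2\Delta<|U|$.

By compactness, the zeros of $d$ are covered by finitely many boxes, in each of which one partial derivative stays away from zero. Outside these boxes $|d|$ stays away from zero. Integrating in each box over the corresponding $\Delta_n$ first, we obtain $\Pr(|d|\le\epsilon)\le C\epsilon$ for every state. If the state is antisymmetric in the ordered segment, $d$ vanishes at the interior point $\Delta_n\equiv0$. The implicit function theorem then also gives $\Pr(|d|\le\epsilon)\ge c\epsilon$ for $\epsilon\le1$.

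Three preparations are of interest. In the first two,

$$c\,\epsilon^\alpha\le\Pr(u\le\epsilon)\le C\epsilon^\alpha ,\qquad 0<\epsilon\le1 . \tag{7}$$

(a) *Optical preparation without relaxation*, as in Ref. [1]. A state is occupied with probability $u$. For an antisymmetric state, the interval $\theta\epsilon\le u\le\epsilon$ has unweighted probability of order $\epsilon^{1/2}$ if the constant $\theta$ is small. The weight $u$ supplies another factor $\epsilon$, so $\alpha=3/2$.

(b) *H-aggregate, relaxed to the lowest state of the segment*, with $N$ even. Without disorder this state is proportional to $(-1)^n\sin[\pi n/(N+1)]$, which is antisymmetric. Thus $\alpha=1/2$.

(c) *J-aggregate, relaxed to the lowest state of the segment*. This state has no nodes, so $d\ge1$ and $u\ge1/N$.

### C. Low-temperature annihilation kinetics

Each event removes the donor. We let the acceptor return to its previous state with probability $p$ and be lost otherwise. Reference [1] has $p=0$. If the high-lying level decays back to the exciton band [5], cases (b) and (c) have $p=1$.

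From now on, length is measured in units of $1/n_0$ and time in units of $2/(Nw_0n_0^6)$. The positions $x_i$ form a Poisson process of unit density on a ring of circumference $\Lambda$, and distances are measured along the ring. The strengths $u_i\le1$ are independent and identically distributed. While both excitons are present, $i$ donates to $j$ at the rate

$$u_ik_{ij},\qquad k_{ij}=|x_i-x_j|^{-6}. \tag{8}$$

This process is our model, and no further approximation is made. We write $n(t)$ for the mean density. The positive constants $c$ and $C$ may depend on $p$ and on the distribution of $u$, but not on $t$ or $\Lambda$.

Define the *exposure* of exciton $i$ by

$$A_i(t)=\int_0^t a_i(\tau)\,d\tau,\qquad a_i=\sum_{j\neq i}k_{ij}, \tag{9}$$

where the sum is over the excitons present. Those present at time $t$ have been present from the start, so any two of them satisfy

$$A_i(t)\ge t\,|x_i-x_j|^{-6}. \tag{10}$$

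The process can be generated as follows. Give each exciton a threshold $\xi_i$, equal to an independent unit exponential variable divided by $u_i$. Exciton $i$ donates when $A_i$ reaches $\xi_i$, and it chooses the acceptor $j$ with probability $k_{ij}/a_i$. The thresholds are independent, with

$$\Pr(\xi>A)=g(A)\equiv\langle e^{-uA}\rangle . \tag{11}$$

Under Eq. (7), $g(A)$ lies between two constant multiples of $(1+A)^{-\alpha}$.

We use two standard properties of the Poisson process [7]. The first is the Mecke formula: the mean of a sum over excitons equals the integral, over the position of one added exciton, of the mean of the summand. The second is that $\langle\exp[-\sum_jF(x_j,\xi_j)]\rangle=\exp[-\int dx\,\langle1-e^{-F(x,\xi)}\rangle]$ for $F\ge0$. We also need

$$\int_{-\infty}^{\infty}\big(1-e^{-b/x^6}\big)\,dx=2\,\Gamma(5/6)\,b^{1/6}. \tag{12}$$

## III. Qualitative picture

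At short times the excitons react in isolated pairs. To see this, give each ordered pair an exponential clock with the rate (8). Call two excitons linked if one of their two clocks has rung by time $t$. For $t\le1\le\Lambda$, Eq. (12) shows that the density of links is $\Gamma(5/6)\langle(u+u')^{1/6}\rangle t^{1/6}+O(t)$, where $u$ and $u'$ are independent strengths.

The density of links that touch another link is at most $[2\Gamma(5/6)(2t)^{1/6}]^2$. Every other link produces exactly one event, which removes $2-p$ excitons on average. Hence

$$n(t)=1-(2-p)\,\Gamma(5/6)\,\big\langle(u+u')^{1/6}\big\rangle\,t^{1/6}+O(t^{1/3}). \tag{13}$$

This is the $t^{1/6}$ law of Ref. [1], with the amplitude appropriate to finite density and a controlled error.

At long times the survivors are no longer a fair sample of the initial excitons. Their typical exposure is $A\sim tn^6$, and those with $u\gg1/A$ have already donated. For $p=1$ this suggests $n\sim g(A)$. For $p<1$, each donor takes $1-p$ acceptors with it on average, which suggests $n\sim g(A)^{2-p}$. At $p=0$ this is the relation that solves the mean-field equations of Ref. [6]. Eliminating $A$ gives $n\sim t^{-z_-}$, with

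$$z_-=\frac{(2-p)\alpha}{1+6(2-p)\alpha}<\frac16 . \tag{14}$$

This argument ignores correlations and is not a proof. We show next that it gives an upper bound on the density for every $p$, and the true exponent for $p=1$.

## IV. Rigorous bounds and discussion

### A. Upper bound

For every distribution of strengths, every $p$, and all $A,t>0$, we prove that

$$n(t)\le g(A)^{2-p}+(A/t)^{1/6}+1/\Lambda . \tag{15}$$

Condition on the positions and on the record of events up to the present, but not on the strengths. The thresholds of the survivors remain independent, each being known only to exceed the current exposure. Exciton $i$ therefore donates to $j$ at the conditional rate $\kappa(A_i)k_{ij}$, where $\kappa=-g'/g$. The function $\kappa$ is nonincreasing, because $\ln g$ is convex.

Let $f=g^{-(2-p)}$. This function is increasing, with $f(0)=1$ and $f'=(2-p)\kappa f$. Consider the sum $W=\sum_if(A_i)$ over the survivors, and abbreviate $f_i=f(A_i)$ and $\kappa_i=\kappa(A_i)$. Between events, $W$ grows at the rate $\sum_if'(A_i)a_i$. When $i$ donates to $j$, it drops on average by $f_i+(1-p)f_j$. Its conditional mean rate of change is thus

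$$\sum_{i\ne j}k_{ij}\kappa_i\big[(2-p)f_i-f_i-(1-p)f_j\big]=(1-p)\sum_{i<j}k_{ij}(\kappa_i-\kappa_j)(f_i-f_j)\le0 . \tag{16}$$

The inequality holds pair by pair, whatever the correlations. For given positions, $W$ is bounded on bounded time intervals, so we may average to obtain $\langle W(t)\rangle\le\langle W(0)\rangle=\Lambda$.

It follows that survivors with exposure above $A$ have mean density at most $1/f(A)$. By Eq. (10), the other survivors are at least $(t/A)^{1/6}$ apart, so there are at most $1+\Lambda(A/t)^{1/6}$ of them. This proves Eq. (15).

In the rest of this section $t$ is large and $\Lambda\ge t$. Under Eq. (7), the choice $A=t^{1-6z_-}$ gives

$$n(t)\le C\,t^{-z_-}. \tag{17}$$

In case (c) we have $g(A)\le e^{-A/N}$, and the choice $A=N\ln t$ gives $n(t)\le C(t^{-1}\ln t)^{1/6}$.

### B. Lower bound from dark excitons

Assume Eq. (7) and $p>0$. We prove that, for each $\epsilon>0$,

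$$n(t)\ge c_\epsilon\,t^{-z_+-\epsilon},\qquad z_+=\frac{\alpha}{1+6\alpha}+\frac{12}{25}\log_2\frac1p . \tag{18}$$

For $p=1$ the loss $\epsilon$ is absent. Together with Eq. (17), this gives our main result:

$$c\,t^{-\alpha/(1+6\alpha)}\le n(t)\le C\,t^{-\alpha/(1+6\alpha)}\qquad(p=1). \tag{19}$$

By the Mecke formula, $n(t)$ is the survival probability of a probe exciton added at the origin. Consider an auxiliary process in which the probe never donates and always survives as an acceptor. It agrees with the true process until the probe would have been removed. Let $A_0(t)$ be the exposure of the probe in the auxiliary process, and $K$ the number of times it has been an acceptor by time $t$. Averaging over the probe's own threshold and its $K$ chances of being lost gives

$$n(t)=\big\langle g\big(A_0(t)\big)\,p^{K}\big\rangle . \tag{20}$$

*Exposure of the probe.* Set $\eta=1/(1+6\alpha)$. At time $\tau$, a survivor with $\xi_j\le\tau^\eta$ has $A_j\le\tau^\eta$. By Eq. (10), it lies at least $\tau^{(1-\eta)/6}$ from every other survivor, including the probe. All such survivors together contribute at most $2\zeta(6)\tau^{\eta-1}$ to $a_0(\tau)$. Every other survivor has $\tau<\xi_j^{1/\eta}$. Integrating over $\tau$, we find

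$$A_0(t)\le\frac{2\zeta(6)}{\eta}\,t^\eta+S,\qquad S=\sum_j\frac{m_j}{|x_j|^6},\qquad m_j=\min\big(t,\xi_j^{1/\eta}\big). \tag{21}$$

The sum $S$ runs over the initial excitons and does not involve the dynamics. Since $6\alpha\eta=1-\eta$,

$$\langle m^{1/6}\rangle=\int_0^{t^{1/6}}g(v^{6\eta})\,dv\le C\,t^{\eta/6}. \tag{22}$$

The exponential formula for Poisson sums and Eq. (12) then give $1-\langle e^{-\lambda S}\rangle\le C(\lambda t^\eta)^{1/6}$. Taking $\lambda=1/(Bt^\eta)$, we get $\Pr(S>Bt^\eta)\le CB^{-1/6}$. Consequently, for each $\delta\in(0,1)$ there is a constant $B_\delta$ such that the event $G=\{A_0(t)\le B_\delta t^\eta\}$ has probability at least $1-\delta$.

*Number of hits.* Put $R=t^{1/5}$. Each exciton donates at most once, so those with $|x_j|<1$ contribute at most $2$ to $\langle K\rangle$. Those with $|x_j|>R$ hit the probe at a mean total rate of at most $2/(5R^5)$, and so contribute at most $2/5$.

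Next take the donors with $1\le x_j\le R$. Let $e_jx_j$ be the distance from $j$ to the nearest other survivor at the moment it donates. The probe is present, so $e_j\le1$. Since $a_j\ge(e_jx_j)^{-6}$, this donor chooses the probe with probability at most $e_j^6$.

If $j$ donates before $l$, then $|x_j-x_l|\ge e_jx_j$, and therefore

$$|\log_2x_j-\log_2x_l|\ge\log_2(1+e_j)\ge e_j .$$

Thus at most $1+v^{-1}\log_2R$ of these donors have $e_j\ge v$. In every realization,

$$\sum_je_j^6\le\int_0^16v^5\Big(1+\frac{\log_2R}{v}\Big)dv=1+\frac65\log_2R . \tag{23}$$

The same bound holds on the negative side. Adding all contributions gives $\langle K\rangle\le5+\frac{12}{25}\log_2t$.

We now restrict the average (20) to $G$ and apply Jensen's inequality conditionally on $G$:

$$n(t)\ge(1-\delta)\,g(B_\delta t^\eta)\,p^{\langle K\rangle/(1-\delta)} . \tag{24}$$

Small $\delta$ gives Eq. (18). For $p=1$, the choice $\delta=1/2$ gives the lower bound in Eq. (19).

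### C. Lower bound for pair annihilation

Equation (18) says nothing about $p=0$. For $p=0$, and also for $p=1$, we prove the following bound for every distribution of strengths:

$$n(t)\ge c\,(\ln t)^{-12/5}\,I(t)^{-1/5},\qquad I(t)=1+\int_0^tn(\tau)\,d\tau . \tag{25}$$

The idea of following the effect of one added point is taken from the theory of stable matchings [8].

Let $p=0$, and give each unordered pair one clock of rate $(u_i+u_j)k_{ij}$. Compare the Poisson system with a copy that has the same clocks and one additional exciton, placed uniformly in $[0,1]$.

The two systems always differ by exactly one exciton, which we call the *defect*. Indeed, suppose that the defect annihilates with an exciton $j$ common to both systems. Then $j$ remains in the other system and becomes the new defect. All other events act identically in the two systems.

Define

$$M=48\ln^2t,\qquad L^5=40\,(4M)^6I(t). \tag{26}$$

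Since $I\le1+t$, we have $2\le L\le\Lambda/2$ for large $t$. We show that the defect stays in $[-L,L]$ up to time $t$ with probability at least $1/2$.

*Number of jumps.* In either system, let $h_i(\tau)$ be the total rate at which exciton $i$ is removed. The quantity $\exp\int_0^\tau h_i$, set to zero once $i$ is removed, is a nonnegative martingale starting at one. By the maximal inequality, it ever exceeds $t^3$ with probability at most $t^{-3}$. Moreover, $h_i$ is nonincreasing, because partners only disappear. Outside an event of probability $(4L+1)t^{-3}$, all survivors in $[-L,L]$ in both systems therefore obey

$$h_i(\tau)\le\frac{3\ln t}{\tau}\quad\text{for all }\tau>0 . \tag{27}$$

The defect jumps at the rate $h_i$ of the exciton on which it sits. By Eq. (12), it jumps before time $1/t$ with probability $O(t^{-1/6})$. Between times $1/t$ and $t$, the mean number of jumps made from within $[-L,L]$ while Eq. (27) holds is at most $6\ln^2t$. This number exceeds $M$ with probability at most $1/8$.

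*Length of jumps.* Call a jump long if its length exceeds $L/(2M)$. A long jump from a point $X\in[-L,L]$ to a point $x$ satisfies

$$|x-X|\ge\frac{\max(|x|,L)}{4M},$$

as one sees by treating $|x|\le2L$ and $|x|>2L$ separately. The target is a survivor of the Poisson system, and the rate of the jump is at most $2|x-X|^{-6}$. The mean number of such jumps is thus at most

$$2(4M)^6\int_0^tn(\tau)\,d\tau\int_{-\infty}^\infty\frac{dx}{\max(|x|,L)^6}\le\frac{5(4M)^6I(t)}{L^5}=\frac18 . \tag{28}$$

With probability at least $3/4-o(1)$, none of these exceptions occurs. The defect then makes at most $M$ jumps, none of them long, and stays within $1+L/2\le L$ of the origin.

Let $P$ and $P'$ be the probabilities that the Poisson system and the copy, respectively, have a survivor in $[-L,L]$ at time $t$. The defect belongs to one of them, so $P+P'\ge1/2$.

By the Mecke formula, the law of the copy is the Poisson law weighted by the initial number of excitons in $[0,1]$. This number has mean square $2$, so the Cauchy–Schwarz inequality gives $P'\le(2P)^{1/2}$. It follows that $P\ge1/12$. Since $P\le2Ln(t)$, Eq. (25) is proved for $p=0$.

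For $p=1$ one system suffices. Tag an exciton in $[0,1]$, which exists with probability $1-1/e$, and pass the tag to the acceptor whenever its carrier donates. The tag always sits on a survivor and jumps at that survivor's removal rate $u_ia_i$, which is nonincreasing. The same estimates apply and give $P\ge3/4-1/e-o(1)\ge1/12$.

### D. Discussion

Inserting Eq. (17) into Eq. (25) gives, for $p=0$,

$$c\,(\ln t)^{-12/5}\,t^{-(1-z_-)/5}\le n(t)\le C\,t^{-z_-}. \tag{29}$$

In case (c), the same substitution gives $n(t)=t^{-1/6+o(1)}$ for both $p=0$ and $p=1$.

The table lists the resulting exponents. A range means that all limit points of $-\ln n(t)/\ln t$ lie in it.

| Occupied states | $\alpha$ | $p$ | Decay exponent |
|---|---|---|---|
| (a) optically prepared | $3/2$ | $0$ | between $3/19\approx0.158$ and $16/95\approx0.168$ |
| (a) optically prepared | $3/2$ | $1$ | $3/20$ |
| (b) relaxed H-aggregate | $1/2$ | $0$ | between $1/7$ and $6/35$ |
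| (b) relaxed H-aggregate | $1/2$ | $0.95$ | between $0.126$ and $0.161$ |
| (b) relaxed H-aggregate | $1/2$ | $1$ | $1/8$ |
| (c) relaxed J-aggregate | – | $0$ or $1$ | $1/6$ |

The first row corresponds to the preparation and the reaction of Ref. [1]. The second requires the acceptor to regain its own state, which is an additional assumption when there is no intraband relaxation.

The failure of the $t^{-1/6}$ law is not confined to $p=1$. For every finite $\alpha$, Eq. (18) gives $z_+<1/6$ on an interval of $p$ ending at one.

The exponent also depends on the fate of the acceptor. For $p<1$, $z_-$ exceeds $\alpha/(1+6\alpha)$, so any loss of acceptors makes the decay faster than Eq. (19) by a power of $t$.

Finally, at $p=1$ the H- and J-aggregates have different exponents. The suppression of the rate found in Ref. [5] thus becomes, for immobile excitons, a change in the form of the kinetics.

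## V. Summary and concluding remarks

We have extended the slow component of the kinetics of Ref. [1] from two excitons to a finite density, and from the initial loss to the long-time decay. Within the dilute segment model, we have proved the following.

i. The initial loss follows Eq. (13), with an exact amplitude and an error of order $t^{1/3}$.

ii. If the acceptor survives and the strengths obey Eq. (7), the density is of exact order $t^{-\alpha/(1+6\alpha)}$. Relaxed H-aggregates decay as $t^{-1/8}$. The $t^{-1/6}$ law of Refs. [3,4] also fails when the acceptor is lost with small probability.

iii. If both excitons are lost, the exponent lies between $3/19$ and $16/95$ for optically prepared states. It equals $1/6$ for the local ground states of a J-aggregate. The bi-molecular $1/t$ law is excluded in both cases.

We have not determined the exact exponent for $p<1$ in the presence of dark states. For $p=0$, Eq. (25) shows that an exponent $z$, if it exists, obeys $z\le(1-z)/5$, that is, $z\le1/6$. Whether this inequality is strict remains open.

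The proofs concern the leading dipolar rate (4) between independent finite segments. They do not cover the fast component or the multipole corrections at finite $n_0N$. They also omit radiative decay. According to the estimates of Ref. [1], radiation outpaces inter-segment annihilation in the dye aggregates considered there. Observing the tails derived here would require a system in which emission is strongly suppressed.
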